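# Rotation Locking and Nonlinear Stability of Supersolids in an Annular Bose–Einstein Condensate Coupled to a Ring Cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent simulations indicate that an annular Bose–Einstein condensate in a ring cavity, driven by two non-interfering Laguerre–Gaussian pumps, forms supersolids that rotate without stirring. We determine analytically which rotations persist and at what rate. For symmetric pumping we construct an explicit Lyapunov function of the full mean-field equations, retaining cavity retardation, pump depletion and contact interactions. It shows that the stripes lock to the frame in which the counter-propagating modes are degenerate, whatever the winding number. This holds for all initial states at weak collective coupling, and below an explicit energy at stronger coupling, including the operating point of the simulations. With degenerate modes the stripes therefore stop, while a nonreciprocal mode splitting makes them rotate at an exactly known rate. Without contact interactions, we find supersolid states for arbitrary populations of the winding numbers and prove their nonlinear stability at every pump strength above threshold. They carry persistent currents through the stripes and form wave packets that rotate indefinitely. For unequal orbital angular momenta, we prove that rigidly rotating supersolids exist at strong pumping and give their limiting rate in closed form.

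## I. Introduction

A Bose–Einstein condensate (BEC) in a ring trap can carry a persistent current with integer winding number $L_p$ [1]. If it is also a supersolid, its angular momentum can reside either in the motion of the density pattern or in superflow through that pattern [2–4]. A nonzero $\langle L_z\rangle$ therefore does not by itself show that the pattern rotates.

Ring cavities produce supersolids because their running-wave modes leave the position of the pattern free [5]. Ostermann, Grießer and Ritsch introduced the scheme with two counter-propagating pumps of orthogonal polarization [6]. For a classical gas they related the speed of a rigid density wave to the pump imbalance, and found numerically that balanced pumps slow down a moving gas. Schuster *et al.* realized the scheme with a BEC, obtained the threshold and Bogoliubov spectrum without a current, and expected a stationary pattern for balanced pumps [7]. Cavity friction is also known from Refs. [8,9]. These works rest on rigid-motion ansätze, linearization, approximate friction models or simulation.

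Yadav *et al.* [10] transferred the scheme to an annular BEC and pumps carrying orbital angular momentum (OAM). Their simulations show stripes for a single winding number and wave packets for a superposition of two. They report that these structures rotate for both symmetric and asymmetric OAM, and assign them the angular velocity $\langle L_z\rangle/I$. For symmetric pumping, this leaves open whether a persistent current can sustain the rotation against cavity friction.

We settle this question for the nonlinear, infinite-dimensional dynamics, using a storage function for the cavity fields in the sense of Willems [11]. Our results are threefold. First, symmetric pumps lock the stripes to a rate set by the cavity alone. This rate is zero in the setting of Ref. [10], so the stripe rotation reported there for balanced pumps must be transient. Second, persistent currents, rotating wave packets, and stripes rotating in a cavity with split modes are exact and nonlinearly stable solutions. Third, unequal OAM sustains exact rigid rotation. We know of no earlier relaxation or nonlinear stability theorem for this model.

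Section II sets up the model. Sections III and IV treat symmetric and asymmetric OAM, and Sec. V concludes. The proofs are in Appendices A–D.

## II. Theoretical Model

### A. Equations of motion

We use the mean-field model of Ref. [10], with $\hbar=1$ and the wavefunction $\psi$ normalized to one. The four mode amplitudes obey

$$
\begin{aligned}
\dot\alpha_+&=-(\kappa+id)\alpha_+-iu\Theta_1\alpha_-+\eta_+, &\dot\alpha_-&=-(\kappa+id)\alpha_--iu\bar\Theta_1\alpha_+,\\
\dot\beta_-&=-(\kappa+id)\beta_--iu\bar\Theta_2\beta_++\eta_-, &\dot\beta_+&=-(\kappa+id)\beta_+-iu\Theta_2\beta_-,
\end{aligned}\tag{1}
$$

where $\Theta_j=\int_0^{2\pi}|\psi|^2e^{-2i\ell_j\phi}d\phi$ are the order parameters. The condensate obeys

$$
i\partial_t\psi=\Big[-\frac{\partial_\phi^2}{2I}+gN|\psi|^2+V\Big]\psi,\qquad
V=2U_0\,\mathrm{Re}\big(\bar\alpha_+\alpha_-e^{-2i\ell_1\phi}+\bar\beta_+\beta_-e^{-2i\ell_2\phi}\big).\tag{2}
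$$

Here $N$ is the atom number, $I$ the atomic moment of inertia, $g\ge0$ the contact interaction, $\kappa>0$ the cavity decay rate and $u=NU_0\neq0$ the collective light shift. The effective detuning is red, $d=-\delta_c>0$, and we write $\nu^2=\kappa^2+d^2$. We consider solutions of finite kinetic energy, $\psi\in H^1$, which exist for all $t\ge0$.

### B. Mode splitting and matrix form

Symmetric pumping means $\ell_1=\ell_2=\ell$ and $\eta_\pm=\eta$. We then write $\Theta=\Theta_1$, $\omega_r=\ell^2/2I$ and $\sigma=\eta^2/N$.

In this case we also allow a nonreciprocal splitting, such as a Sagnac shift. The $\pm$ modes and their pumps are shifted in frequency by $\pm\ell\Omega_0$. The pumps still do not interfere, so no stirring potential is imposed. In the frame rotating at $\Omega_0$, Eqs. (1) and (2) hold with $-\partial_\phi^2$ replaced by $(-i\partial_\phi-I\Omega_0)^2$. We work in this frame throughout Sec. III. Reference [10] is the case $\Omega_0=0$.

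Collect the fields in the matrix $\eta^{-1}\begin{pmatrix}\alpha_+&\beta_+\\ \alpha_-&\beta_-\end{pmatrix}$. Let $G$ be its conjugate by the fixed unitary that maps the Pauli matrices $\sigma_x,\sigma_y$ to $\sigma_x,-\sigma_z$. Equation (1) becomes

$$
\dot G=1-(\kappa+iM)G,\qquad M=d+u\begin{pmatrix}\mathrm{Im}\,\Theta&\mathrm{Re}\,\Theta\\ \mathrm{Re}\,\Theta&-\mathrm{Im}\,\Theta\end{pmatrix}.\tag{3}
$$

The matrix $M$ is real and symmetric, with eigenvalues $d\pm|u\Theta|$. The operator norm $\|\dot G\|$ measures how far the fields lag behind their adiabatic value $(\kappa+iM)^{-1}$.

Write $GG^\dagger=S+iJ$, with $S$ real symmetric and $J$ real antisymmetric. Then $\int V|\psi|^2=\sigma\,\mathrm{tr}[(M-d)S]$, and the atomic energy $K$ satisfies

$$
\dot K=-\sigma\,\mathrm{tr}(\dot MS),\qquad K=\int\Big[\frac{|(-i\partial_\phi-I\Omega_0)\psi|^2}{2I}+\frac{gN}{2}|\psi|^4\Big]d\phi.\tag{4}
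$$

## III. Symmetric OAM

### A. Lyapunov function

Let $f(m)=\kappa^{-1}\arctan(m/\kappa)$. If the fields followed the atoms instantaneously, the conserved energy would be

$$
\mathcal E=K+\Phi(|\Theta|),\qquad \Phi(\theta)=\sigma\,[f(d+u\theta)+f(d-u\theta)-2f(d)].\tag{5}
$$

We will use

$$
\Phi'(\theta)=-\frac{4\sigma u^2d\,\theta}{\Delta(u\theta)},\qquad \Delta(r)=[\kappa^2+(d-r)^2][\kappa^2+(d+r)^2].
$$

Under the true dynamics $\mathcal E$ need not be monotonic. To correct it, we compare $G$ with the steady field $G_0$ that has the same $S$, and so exerts the same force on the atoms:

$$
B=(S^{-1}-\kappa^2)^{1/2},\qquad G_0=(\kappa+iB)^{-1},\qquad R=G-G_0,\qquad \mu=M-B.\tag{6}
$$

With $X^2=\mathrm{tr}(R^\dagger BR)$, define

$$
\mathcal L=K+\sigma\big\{\mathrm{tr}[f(B)+\mu S]+X^2-2f(d)\big\}.\tag{7}
$$

**Lemma.** *For every $r<d/\sqrt2$ there are $\epsilon,c>0$ with the following property. Whenever $|u\Theta|\le r$ and $\|\dot G\|\le\epsilon$, the matrix $B$ is positive definite and*

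$$
\mathcal L\ge\mathcal E,\qquad \dot{\mathcal L}\le-2c\kappa\sigma X^2 .\tag{8}
$$

*Equality $\mathcal L=\mathcal E$ holds exactly when $\dot G=0$. For $r\le3d/7$ one may take*

$$
c=\frac16,\qquad \epsilon=\frac1{12}\,\frac{(d-r)^2}{\kappa^2+(d-r)^2}.\tag{9}
$$

The constants do not depend on $\sigma$, $g$ or $\Omega_0$. The proof, in Appendix A, neither eliminates the cavity fields nor truncates the momentum modes.

### B. Locking of the stripes

Write $\Theta=|\Theta|e^{-2i\ell\phi_0}$. The stripes sit at $\phi_0$, and their angular velocity in the laboratory is $\Omega_0+\dot\phi_0$. By the continuity equation, $\dot\Theta$ is a functional of $\psi$ alone.

**Theorem 1.** *Let $g\ge0$, and consider a solution under either of the following assumptions.*

*(a) The initial state and pump strength are arbitrary, and*

$$
|u|\le\frac{\kappa d^2}{30\nu^2}.\tag{10}
$$

*(b) There are numbers $\mathcal E_0$, $s$ and $r<d/\sqrt2$ such that every normalized $\psi$ with $\mathcal E\le\mathcal E_0$ has $|u\Theta|\le r$ and $|u\dot\Theta|\le s$, and*

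$$
(1+\epsilon)s<\epsilon\kappa\sqrt{\kappa^2+(d-r)^2},\tag{11}
$$

*with $\epsilon$ from the Lemma. At some time the solution has $\|\dot G\|<\epsilon$, $\mathcal E<\mathcal E_0$ and $\mathcal L<\mathcal E_0$.*

*Then $\dot G\to0$ and $\dot\Theta\to0$ as $t\to\infty$. In particular, if $|\Theta|$ stays bounded away from zero, the angular velocity of the stripes tends to $\Omega_0$.*

Since $\Phi(0)=0$, the stripes are certain to survive once $\mathcal L$ has fallen below the smallest accessible value of $K$.

Assumption (b) can be checked with the bound

$$
\mathcal E\ge\frac{|\dot\Theta|^2}{16\omega_r}+\frac{\omega_r\theta^2}{1-\theta^2}+\Phi(\theta),\qquad\theta=|\Theta|,\tag{12}
$$

derived in Appendix B. For $|u|<d/\sqrt2$ it allows $r=|u|$ and $s=4|u|[\omega_r(\mathcal E_0+|\Phi(1)|)]^{1/2}$. Condition (11) thus holds for any given $\sigma$ and $\mathcal E_0$ once the recoil frequency is small enough.

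It also holds at the operating point of Ref. [10]. In units of $\omega_r$, this point is $\kappa=50$, $d=120$, $u=-60$ and $\sigma=30^2$, with $\ell=10$ and $g=\Omega_0=0$. We read the parameters with the unit-normalized wavefunction used in that paper's numerical method, which reproduces its threshold (Sec. III C).

Here $\Delta$ decreases on $[0,60]$, so $\Phi(\theta)\ge\Phi(1)\theta^2$, where

$$
\Phi(1)=18\,[\arctan3.6+\arctan1.2-2\arctan2.4]>-3.2 .
$$

Take $\mathcal E_0=0.21$. Equation (12) gives $\theta^2<0.72$ and $|\dot\Theta|^2\le16[0.21+(\sqrt{3.2}-1)^2]$. We may therefore take $r=51<3d/7$ and $s=219$. Equation (9) gives $\epsilon=0.0546\ldots$, and the two sides of Eq. (11) are below $231$ and above $232$, respectively.

The two preparations of Ref. [10] are $L_p=1$ and an equal superposition of $L_p=2$ and $6$. They have $\mathcal E=0.01$ and $0.20$, both below $\mathcal E_0$. Without a seed, $\Theta$ remains zero while the cavity fills, and (b) holds after a finite time. By continuous dependence on the initial data, it also holds for every sufficiently small seed. In both cases the stripes come to rest. The undamped Goldstone mode [7] allows them to be displaced, but not to keep moving.

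### C. Stable supersolid states

Now set $g=0$. The potential changes the winding number only by multiples of $2\ell$, so the population $w_q$ of each class $q$ modulo $2\ell$ is conserved. Choose the representative $q$ so that $k_q=(q-I\Omega_0)/2\ell\in(-\tfrac12,\tfrac12]$.

For $v>0$, let $E(k,v)$ be the lowest eigenvalue of the Mathieu recursion

$$
4\omega_r(n+k)^2c_n-v(c_{n+1}+c_{n-1})=Ec_n .\tag{13}
$$

By the Perron–Frobenius theorem it is simple, with a normalized eigenvector $c_n>0$. Put $F_k(\phi)=(2\pi)^{-1/2}\sum_nc_ne^{2in\ell\phi}$ and

$$
\sigma_c=\frac{\omega_r\nu^4}{u^2d\,\Xi},\qquad \Xi=\sum_q\frac{w_q}{1-4k_q^2}.\tag{14}
$$

We set $\sigma_c=0$ if an occupied class has $k_q=\frac12$.

**Theorem 2.** *Let $g=0$ and $|u|<d/\sqrt2$. Fix any populations $w_q$ and any $\sigma>\sigma_c$. The minimizers of $\mathcal E$ with these populations, together with their adiabatic fields, form finitely many tori of exact solutions*

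$$
\psi=\sum_q\sqrt{w_q}\;e^{i\vartheta_q-iE(k_q,v)t}\,e^{iq\phi}F_{k_q}(\phi-\phi_0),\tag{15}
$$

*parametrized by $\phi_0$ and the phases $\vartheta_q$. On each torus, $\theta=|\Theta|>0$ and $v$ satisfy*

$$
\theta=-\frac12\sum_qw_q\,\partial_vE(k_q,v),\qquad v=\frac{2\sigma u^2d\,\theta}{\Delta(u\theta)}.\tag{16}
$$

*Each torus is Lyapunov stable in $H^1\times\mathbb C^4$, including against perturbations that change the populations. For every solution starting near it, the angular velocity of the stripes tends to $\Omega_0$.*

At $k=0$, Eq. (14) is the threshold of Ref. [7]. For $L_p=1$ and the parameters above it gives $\sqrt{\sigma_c}=25.6\,\omega_r$, in agreement with the value $\simeq25\,\omega_r$ found in Ref. [10].

#### 1. Single winding number state

With one occupied class, Eq. (15) is a supersolid that rotates rigidly at $\Omega_0$ in the laboratory. A mode splitting therefore produces stable rotation at a rate independent of atom number, pump strength and winding number. The Hellmann–Feynman theorem gives the angular momentum per atom,

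$$
\langle L_z\rangle=I\Omega_0+\frac{\ell}{4\omega_r}\,\partial_kE(k_q,v).\tag{17}
$$

The lowest band is even in $k$ and has positive slope for $0<k<\frac12$ [12]. For $\Omega_0=0$ and $0<|L_p|<\ell$, a nonzero current thus flows through stationary stripes at every pump strength above threshold.

For small $k_q$, the last term of Eq. (17) is $f_s(q-I\Omega_0)$, with superfluid fraction $f_s=\partial_k^2E(0,v)/8\omega_r$. This is the familiar partition into rigid and superfluid motion [2–4]. At $\Omega_0=0$, the quantity $\langle L_z\rangle/I$ of Ref. [10] measures the superflow and not the speed of the stripes.

For $g>0$ the populations are not conserved. The compactness argument of Appendix C still shows that the set of unconstrained minimizers of $\mathcal E$ is stable. These minimizers have $\Theta\ne0$ for large $\sigma$, because $\min\mathcal E\to-\infty$. Stable rigid rotation at $\Omega_0$ therefore survives contact interactions.

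#### 2. Superposition of two winding numbers

Let two classes be occupied, with $p=q_2-q_1\ne\pm\ell$. Their interference adds $|p|$ wave packets to the stripes. At $\phi_0=\vartheta_q=0$, the corresponding density harmonic is

$$
\int|\psi|^2e^{-ip\phi}d\phi=\sqrt{w_{q_1}w_{q_2}}\,\langle F_{k_{q_1}},F_{k_{q_2}}\rangle\, e^{-i[E(k_{q_2},v)-E(k_{q_1},v)]t}.
$$

The overlap is positive because all $c_n$ are. In the laboratory the envelope therefore rotates at

$$
\Omega_{\rm env}=\Omega_0+\frac{E(k_{q_2},v)-E(k_{q_1},v)}{q_2-q_1}.\tag{18}
$$

For $\Omega_0=0$, this is nonzero exactly when $|q_1|\neq|q_2|$. It explains why Ref. [10] finds moving packets for the pair $(2,6)$ and static ones for $(1,-1)$.

The harmonic and its time derivative are continuous functionals on $H^1$. By Theorem 2, the envelope of a slightly perturbed state rotates at a rate close to $\Omega_{\rm env}$ for all time. In a symmetrically pumped cavity with degenerate modes, it is thus the envelope that rotates persistently, while the stripes inside it stand still.

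## IV. Asymmetric OAM

Let $\ell_1,\ell_2$ and $\eta_\pm$ be arbitrary, with $g=\Omega_0=0$. For a density rotating rigidly at $\Omega$, we have $\Theta_j\propto e^{-i\omega_jt}$ with $\omega_j=2\ell_j\Omega$. Equation (1) is then solved by

$$
\alpha_+=\frac{\eta_+(Z+i\omega_1)}{D_1},\quad \alpha_-=\frac{-iu\bar\Theta_1\eta_+}{D_1},\quad
\beta_-=\frac{\eta_-(Z-i\omega_2)}{D_2},\quad \beta_+=\frac{-iu\Theta_2\eta_-}{D_2}.
$$

Here $Z=\kappa+id$ and $D_{1,2}=Z(Z\pm i\omega_{1,2})+u^2|\Theta_{1,2}|^2\neq0$. In the co-rotating frame the potential is

$$
V=-2\,\mathrm{Re}\big[A_1(d+\omega_1+i\kappa)\bar\Theta_1e^{-2i\ell_1\phi}+A_2(d-\omega_2-i\kappa)\bar\Theta_2e^{-2i\ell_2\phi}\big],\tag{19}
$$

with $A_{1,2}=u^2\eta_\pm^2/(N|D_{1,2}|^2)$. The torque $-\int V'|\psi|^2$ must vanish, which requires

$$
\ell_1A_1|\Theta_1|^2=\ell_2A_2|\Theta_2|^2 .\tag{20}
$$

For $\ell_1=\ell_2$, this is the velocity relation of Ref. [6]. It is only a necessary condition. The next theorem shows that solutions exist.

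**Theorem 3.** *Let $\Omega_*$ be a simple root of Eq. (20) with $\Theta_1=\Theta_2=1$, and let $V_*$ be the corresponding potential (19). Suppose that $\phi=0$ is a nondegenerate global minimum of $V_*$, unique modulo $\pi/\ell_0$, where $\ell_0=\gcd(\ell_1,\ell_2)$. Multiply both pump powers by $\Lambda$. For all sufficiently large $\Lambda$, every winding class modulo $2\ell_0$ contains an exact rigidly rotating solution. As $\Lambda\to\infty$, these solutions have $|\Theta_j|\to1$ and $\Omega\to\Omega_*$.*

Reference [10] studies $\ell_1=2\ell_2$ with equal pump powers. Put $a=d(\nu^2-u^2)$ and $\omega=2\ell_2\Omega$. At $\Theta_j=1$ we have $|D_{1,2}|^2=\nu^2\omega_{1,2}^2\pm2a\omega_{1,2}+\Delta(u)$, so Eq. (20) becomes $2\nu^2\omega^2+8a\omega-\Delta(u)=0$. Its positive root is simple and gives

$$
\Omega_*=\frac{\sqrt{4a^2+\nu^2\Delta(u)/2}-2a}{2\ell_2\nu^2}.\tag{21}
$$

With $x=2\ell_2\phi$, the potential factorizes as

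$$
V_*(\phi)-V_*(0)=4A_1(1-\cos x)\big[(d+2\omega)(1+\cos x)+d-\omega+\kappa\sin x\big].
$$

The hypothesis of Theorem 3 therefore holds whenever $d-\omega>\kappa$. For $(\ell_1,\ell_2)=(8,4)$ and $(\kappa,d,u)=(50,120,-60)\,\omega_r$, with $\omega_r=\ell_2^2/2I$, we find $\omega\simeq16.0\,\omega_r$, and it is satisfied. The limiting rate is $\Omega_*\simeq2.0\,\omega_r$ for every winding number. Exchanging $\ell_1$ and $\ell_2$ reverses its sign.

## V. Conclusion

The annular ring-cavity supersolid has three distinct rotational motions. Under symmetric pumping, the stripes lock to $\Omega_0$, the superflow persists according to Eq. (17), and the envelope of a superposition rotates according to Eq. (18). One Lyapunov function controls all three. Unequal OAM sustains rigid rotation even with degenerate modes, at a rate fixed by the optical torque balance. Since the locking rate is set by the mode splitting alone, it may be useful for rotation sensing.

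All results are within mean-field theory. Theorem 1 gives no relaxation rate and does not assert that $\psi$ itself converges. Theorem 3 establishes existence, and the stability of its solutions remains open.

## Appendix A: Proof of the Lemma

### 1. Bounds on $B$

Put $y=(d-r)^2/[\kappa^2+(d-r)^2]$ and $\epsilon=\epsilon_0y$, with $\epsilon_0<\frac12$. Since $G=(\kappa+iM)^{-1}(1-\dot G)$, the matrix $GG^\dagger$ lies between $(1\mp\epsilon)^2(\kappa^2+M^2)^{-1}$. So does its real part $S$.

Invert these inequalities and use $\kappa^2+M^2\le M^2/y$, together with $(1+\epsilon)^{-2}\ge1-2\epsilon$ and $(1-\epsilon)^{-2}-1\le y[(1-\epsilon_0)^{-2}-1]$. This gives

$$
(1-2\epsilon_0)M^2\le S^{-1}-\kappa^2\le(1-\epsilon_0)^{-2}M^2 .
$$

The square root is operator monotone. With $\chi=(1-2\epsilon_0)^{-1/2}-1\ge\epsilon_0$, we obtain

$$
\frac{M}{1+\chi}\le B\le\frac{M}{1-\epsilon_0},\qquad-\chi B\le\mu\le\chi B.\tag{A1}
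$$

Let $b_1\le b_2$ be the eigenvalues of $B$, and set $z_j=\kappa+ib_j$, $\nu_j=|z_j|$ and $\tau=b_2/b_1$. Then

$$
\tau\le\frac{d+r}{d-r}\,\frac{1+\chi}{1-\epsilon_0},\qquad\frac{\epsilon\nu_1}{b_1}\le\epsilon_0(1+\chi).\tag{A2}
$$

Since $S=f'(B)$,

$$
\mathcal L-\mathcal E=\sigma\,\mathrm{tr}[f(B)+(M-B)f'(B)-f(M)]+\sigma X^2 .
$$

The function $f$ is strictly concave on $(0,\infty)$. By Klein's inequality, the trace is nonnegative and vanishes only for $B=M$. Hence $\mathcal L\ge\mathcal E$, with equality exactly when $G=(\kappa+iM)^{-1}$.

### 2. The time derivative of $\mathcal L$

Let $Q=\mathrm{Re}(RR^\dagger)\ge0$, with the real part taken entrywise. The identity $\mathrm{Re}(GG^\dagger)=G_0G_0^\dagger$ implies, for every real symmetric $C$,

$$
2\,\mathrm{Re\,tr}(CRG_0^\dagger)=-\mathrm{tr}(CQ).\tag{A3}
$$

From Eq. (4) and $MG=i(\dot G+\kappa G-1)$,

$$
\frac{d}{dt}\big[K/\sigma+\mathrm{tr}(MS)+2\,\mathrm{Im\,tr}\,G\big]=2\kappa\,\mathrm{Im\,tr}(G^\dagger\dot G).
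$$

Inserting $G=G_0+R$ gives

$$
\mathrm{Im\,tr}(G^\dagger\dot G)=\mathrm{Im\,tr}(G_0^\dagger\dot G_0)+\frac{d}{dt}\mathrm{Im\,tr}(G_0^\dagger R)-\mathcal D,\qquad
\mathcal D=-\mathrm{Im\,tr}[R^\dagger(\dot G+\dot G_0)].
$$

Since $\dot G_0=-iG_0\dot BG_0$ and $(f+mf')'=2\kappa^2f'^2$,

$$
2\kappa\,\mathrm{Im\,tr}(G_0^\dagger\dot G_0)=-2\kappa^2\mathrm{tr}(S^2\dot B)=-\frac{d}{dt}\mathrm{tr}[f(B)+BS].
$$

Finally, $1-\kappa G_0^\dagger=-iBG_0^\dagger$ and Eq. (A3) give

$$
2\,\mathrm{Im\,tr}\,G-2\kappa\,\mathrm{Im\,tr}(G_0^\dagger R)=-2\,\mathrm{tr}(BS)+X^2 .
$$

Combining these identities yields the exact relation

$$
\dot{\mathcal L}=-2\kappa\sigma\mathcal D.\tag{A4}
$$

### 3. Decomposition of $\mathcal D$

From $\dot G=-(\kappa+iM)R-i\mu G_0$ and Eqs. (A1) and (A3),

$$
-\mathrm{Im\,tr}(R^\dagger\dot G)=X^2+\tfrac12\mathrm{tr}(\mu Q)\ge(1-\chi/2)X^2.\tag{A5}
$$

For the other term, use a real orthonormal basis that diagonalizes $B$ at the given instant. Set $\gamma_{jk}=-\mathrm{Re}(z_jR_{jk}z_k)$ and $Y_{jk}=(\gamma_{jk}+\gamma_{kj})/\nu_j\nu_k$. Differentiating $S^{-1}=\kappa^2+B^2$ gives $\dot B_{jk}=-\nu_j^2\nu_k^2\dot S_{jk}/(b_j+b_k)$. Therefore

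$$
-\mathrm{Im\,tr}(R^\dagger\dot G_0)=\sum_{jk}\frac{\nu_j\nu_k\,\dot S_{jk}Y_{jk}}{2(b_j+b_k)}\ge-\|\dot S-Y\|_*^2,\qquad
\|P\|_*^2=\sum_{jk}\frac{\nu_j\nu_k\,P_{jk}^2}{8(b_j+b_k)}.\tag{A6}
$$

The equation of motion can also be written as $\dot G=-(\kappa+iB)R-i\mu G$. Inserting this in $\dot S=\mathrm{Re}(\dot GG^\dagger+G\dot G^\dagger)$ gives $\dot S-Y=P_1+P_2+P_3$, where

$$
\begin{aligned}
(P_1)_{jk}&=\Big(\frac1{\nu_k}-\frac1{\nu_j}\Big)\Big(\frac{\gamma_{jk}}{\nu_k}-\frac{\gamma_{kj}}{\nu_j}\Big),\\
(P_2)_{jk}&=-\mathrm{Re}[(z_j+\bar z_k)(RR^\dagger)_{jk}],\qquad P_3=[\mu,J].
\end{aligned}\tag{A7}
$$

### 4. Estimates

Let $|R_j|$ be the norm of row $j$ of $R$, and $x_j=\sqrt{b_j}|R_j|$, so that $X^2=x_1^2+x_2^2$. Let $\tilde\mu=B^{-1/2}\mu B^{-1/2}$, whose norm is at most $\chi$. We will use

$$
\frac{\nu_1^2}{b_1}+\frac{\nu_2^2}{b_2}=\frac{(b_1+b_2)(\kappa^2+b_1b_2)}{b_1b_2}\le\frac{(b_1+b_2)\nu_1\nu_2}{b_1b_2}.\tag{A8}
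$$

*First term.* The matrix $P_1$ is off-diagonal, and $|\gamma_{jk}|/\nu_k\le\nu_jx_j/\sqrt{b_j}$. The Cauchy–Schwarz inequality and Eq. (A8) give

$$
\|P_1\|_*^2\le\frac{(\nu_2-\nu_1)^2}{4b_1b_2}X^2\le\frac{(\tau-1)^2}{4\tau}X^2 .
$$

*Second term.* From $(\kappa+iB)R=-\dot G-i\mu G$,

$$
\nu_j|R_j|\le\epsilon+(\mu S\mu)_{jj}^{1/2}\le\sqrt{b_j}\,W,\qquad W=\frac{\epsilon}{\sqrt{b_1}}+\chi\max_k\frac{\sqrt{b_k}}{\nu_k}.
$$

Thus $\nu_j|R_j|^2\le Wx_j$, and

$$
\|P_2\|_*^2\le W^2\sum_{jk}\frac{4\kappa^2+(b_j-b_k)^2}{8(b_j+b_k)}\,x_jx_k .
$$

For $\tau\le6$, each row sum of the coefficient matrix is at most

$$
\frac{\kappa^2}{2b_1}+\frac{b_1(\tau-1)^2}{8(\tau+1)}\le\frac{\nu_1^2}{2b_1}.
$$

Hence $\|P_2\|_*\le(\epsilon\nu_1/b_1+\chi\sqrt\tau)X/\sqrt2$.

*Third term.* We have $iJ=RG_0^\dagger+GR^\dagger$, and row $j$ of $G$ has norm $S_{jj}^{1/2}=1/\nu_j$. So $|J_{12}|\le|R_1|/\nu_2+|R_2|/\nu_1$, and Eq. (A8) gives

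$$
J_{12}^2\le\frac{b_1+b_2}{b_1b_2\nu_1\nu_2}X^2 .
$$

The diagonal entries of $P_3$ are $\mp2\mu_{12}J_{12}$, and the off-diagonal ones are $(\mu_{11}-\mu_{22})J_{12}$. Using Eq. (A8) again,

$$
\|P_3\|_*^2\le\frac{(b_1+b_2)^2}{4b_1b_2}\Big(\tilde\mu_{12}^2+\max_j\tilde\mu_{jj}^2\Big)X^2\le\chi^2\frac{(\tau+1)^2}{4\tau}X^2 .
$$

Together with Eqs. (A2), (A5) and (A6), these bounds give

$$
\mathcal D\ge\left\{1-\frac\chi2-\left[\frac{\tau-1+\chi(\tau+1)}{2\sqrt\tau}+\frac{\chi\sqrt\tau+\epsilon_0(1+\chi)}{\sqrt2}\right]^2\right\}X^2 .\tag{A9}
$$

The square bracket increases with $\tau\ge1$, so we may insert the upper bound (A2). As $\epsilon_0\to0$, the brace tends to $1-r^2/(d^2-r^2)$. This is positive for $r<d/\sqrt2$, and then also $\tau<6$ for small $\epsilon_0$.

For $r\le3d/7$ and $\epsilon_0=1/12$, we have $\chi<0.0955$ and $\tau<3$. The square bracket is below $0.87$, so the brace exceeds $0.19>1/6$. With Eq. (A4), this proves the Lemma. ∎

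## Appendix B: Locking

### 1. Derivation of Eq. (12)

Let $n=|\psi|^2$ and $\jmath=I^{-1}\mathrm{Re}[\bar\psi(-i\partial_\phi-I\Omega_0)\psi]$. Then

$$
K\ge\frac I2\int\frac{\jmath^2}{n}+\frac1{2I}\int(\partial_\phi\sqrt n)^2 .
$$

The continuity equation gives $\dot\Theta=-2i\ell\int\jmath\,e^{-2i\ell\phi}$. By Cauchy–Schwarz, the first term is at least $|\dot\Theta|^2/16\omega_r$.

Rotate so that $\Theta=\theta\ge0$. Then $\int n\sin^22\ell\phi\le1-\theta^2$, and

$$
2\ell\theta=-\int n'\sin2\ell\phi\le2\|\partial_\phi\sqrt n\|_2\sqrt{1-\theta^2}.
$$

The second term is therefore at least $\omega_r\theta^2/(1-\theta^2)$.

### 2. Proof of Theorem 1

We first show that the hypotheses of the Lemma hold for all late times. The propagator of $-(\kappa+iM)$ over a time $t$ has norm $e^{-\kappa t}$.

In case (a), put $H=(\kappa+id)G-1$. It obeys $\dot H=-(\kappa+iM)H-i(M-d)$, so $\limsup\|H\|\le|u|/\kappa$. Since $\dot G=-H-i(M-d)G$,

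$$
\limsup_{t\to\infty}\|\dot G\|\le\frac{|u|}{\kappa}\Big(2+\frac{|u|}\kappa\Big)<0.068\,\frac{d^2}{\nu^2}.
$$

Equation (10) also gives $r=|u|\le d/60$. For this $r$, Eq. (9) yields $\epsilon>0.08\,d^2/\nu^2$, as required.

In case (b), consider the maximal time interval on which $\|\dot G\|<\epsilon$ and $\mathcal E<\mathcal E_0$. On it the Lemma applies, so $\mathcal E\le\mathcal L$ stays below the initial value of $\mathcal L$. Moreover,

$$
\ddot G=-(\kappa+iM)\dot G-i\dot MG,\qquad \|\dot MG\|\le\frac{s(1+\epsilon)}{\sqrt{\kappa^2+(d-r)^2}}.
$$

By Duhamel's formula and Eq. (11), $\|\dot G\|$ stays below a constant smaller than $\epsilon$. Neither bound can be reached, so the interval is infinite.

In both cases Eq. (8) now shows that $K$ is bounded and $\int^\infty X^2dt<\infty$. The bound on $K$ controls $\dot\Theta$. It also controls $\ddot\Theta$, because the momentum flux in the equation for $\partial_t\jmath$ is bounded in $L^1$. Hence $\dot M$, $\ddot M$ and $\ddot G$ are bounded.

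On the compact region considered, $G_0$ is a smooth function of $G$. So $R$ is square integrable in time and has two bounded derivatives, which forces $R\to0$ and $\dot R\to0$.

Each of $Y$, $P_1$, $P_2$ and $P_3$ is $O(\|R\|)$. Thus $\dot S\to0$, and with it $\dot B$, $\dot G_0$ and $\dot G$. Since $G^{-1}$ is bounded, $\mu=i[\dot G+(\kappa+iB)R]G^{-1}\to0$.

It follows that $M(t+T)-M(t)\to0$ for each fixed $T$. As $\ddot M$ is bounded, $\dot M\to0$, that is, $\dot\Theta\to0$. Finally, $|\dot\phi_0|\le|\dot\Theta|/(2\ell|\Theta|)$. ∎

## Appendix C: Proof of Theorem 2

**Compactness.** Let $\mathcal E_w$ be the infimum of $\mathcal E$ at populations $w$. Consider a sequence whose populations tend to $w$ and for which $\limsup\mathcal E\le\mathcal E_w$. It is bounded in $H^1$, so a subsequence converges weakly in $H^1$ and uniformly. The populations and $\Theta$ pass to the limit. By lower semicontinuity the limit is a minimizer and $K$ converges, so the convergence is strong in $H^1$. In particular, the minimizers form a nonempty compact set.

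**Threshold.** The minimum of $K$ at these populations is $K_w=4\omega_r\sum_qw_qk_q^2$. For $|k|<\frac12$, second-order perturbation theory gives

$$
E(k,v)=4\omega_rk^2-\frac{v^2}{2\omega_r(1-4k^2)}+O(v^4).
$$

The trial state (15) with small $v$ therefore has $\theta=v\Xi/2\omega_r+O(v^3)$ and

$$
\mathcal E=K_w+2\Big(\frac{\omega_r}{\Xi}-\frac{\sigma u^2d}{\nu^4}\Big)\theta^2+O(\theta^4).
$$

If an occupied class has $k_q=\frac12$, its two degenerate plane waves give $\theta>0$ at $K=K_w$. In either case $\mathcal E_w<K_w$ for $\sigma>\sigma_c$, so every minimizer has $\theta>0$.

**Form of the minimizers.** Rotate a minimizer so that $\Theta=\theta$, and set $v=-\Phi'(\theta)/2>0$. The function $\Phi$ is concave on $[0,1]$ because $|u|<d$. Hence every competitor $\tilde\psi$ satisfies

$$
\mathcal E[\tilde\psi]\le K[\tilde\psi]+\Phi(\theta)-2v\,(\mathrm{Re}\,\Theta[\tilde\psi]-\theta),
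$$

with equality at the minimizer. The minimizer therefore also minimizes $K-2v\,\mathrm{Re}\,\Theta$, which makes each of its components the ground state of Eq. (13).

The adiabatic fields generate $V=\Phi'(\theta)\cos2\ell\phi=-2v\cos2\ell\phi$. Different classes do not interfere in $\Theta$, so $\Theta$ is constant along Eq. (15), which is thus an exact solution. The Hellmann–Feynman theorem gives Eq. (16).

After eliminating $v$, Eq. (16) is an analytic equation for $\theta\in(0,1]$ that fails at $\theta=1$. The values of $\theta$ on minimizers form a compact subset of $(0,1)$, so there are finitely many.

**Stability.** We use the compactness argument of Cazenave and Lions [13], with $\mathcal L$ in place of a conserved energy. Fix a torus. Choose $\delta$ so small that its closed $\delta$-neighborhood meets no other torus and has $\|\dot G\|\le\epsilon$, with $\epsilon$ taken at $r=|u|$.

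Suppose that a sequence of solutions, with initial data tending to the torus, first reaches distance $\delta$ at times $t_n$. Their populations tend to $w$, and the Lemma gives

$$
\mathcal E(t_n)\le\mathcal L(t_n)\le\mathcal L(0)\to\mathcal E_w .
$$

A subsequence of the states at $t_n$ then converges to a minimizer with $\mathcal L=\mathcal E$, that is, with adiabatic fields. This limit lies on one of the tori and at distance $\delta$ from the chosen one, which is a contradiction.

Nearby solutions thus remain where the Lemma applies and where $|\Theta|$ is bounded below. The last part of Appendix B gives $\dot\phi_0\to0$. ∎

## Appendix D: Proof of Theorem 3

Fix the rotational freedom by taking $\Theta_2$ real. Let $\xi=(\Theta_1,\Theta_2,\Omega)\in\mathbb C\times\mathbb R\times\mathbb R$ range over a small closed ball around $\xi_*=(1,1,\Omega_*)$. The potential $V_\xi$ of Eq. (19) has one nondegenerate global minimum $\phi_0(\xi)$ per period. It is smooth in $\xi$, with $\phi_0(\xi_*)=0$.

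Let $F_{\xi,\Lambda}$ be the ground state of $(-i\partial_\phi-I\Omega)^2/2I+\Lambda V_\xi$ in the chosen class. On one period centered at the minimum, its eigenvalues are bracketed by the Neumann and Dirichlet ones. For a single nondegenerate well, the harmonic approximation [14] gives both as

$$
\Lambda V_\xi(\phi_0)+(n+\tfrac12)\sqrt{\Lambda V_\xi''(\phi_0)/I}+o(\sqrt\Lambda),\qquad n=0,1,\dots,
$$

uniformly on the ball. For large $\Lambda$ the ground state is therefore simple, and its density is continuous in $\xi$. The same energy estimate forces the density to concentrate at $\phi_0(\xi)$ modulo the period. Consequently

$$
T_\Lambda(\xi)=\Big(\Theta_j-\int|F_{\xi,\Lambda}|^2e^{-2i\ell_j\phi}d\phi\Big)_{j=1,2}\in\mathbb C^2
$$

is continuous and converges uniformly to $T_\infty(\xi)=(\Theta_j-e^{-2i\ell_j\phi_0(\xi)})_{j=1,2}$, which vanishes at $\xi_*$.

The derivative of $T_\infty$ at $\xi_*$ is invertible. For a vector in its kernel, the imaginary part of the second component gives $\delta\phi_0=0$, and then $\delta\Theta_1=\delta\Theta_2=0$. At $\Theta_j=1$, the slope $V_\xi'(0)=-4\kappa(\ell_1A_1-\ell_2A_2)$ has a simple zero at $\Omega_*$. Hence $\partial_\Omega\phi_0\ne0$, and so $\delta\Omega=0$.

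Thus $T_\infty$ has Brouwer degree $\pm1$ on every sufficiently small ball around $\xi_*$. For large $\Lambda$, the map $T_\Lambda$ has the same degree, so it has a zero $\xi_\Lambda\to\xi_*$. The corresponding ground state, rotating at $\Omega_\Lambda$ together with the fields of Sec. IV, solves Eqs. (1) and (2). ∎
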